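\documentclass[a4paper, reqno]{amsart}

\usepackage[UKenglish]{babel}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheoremstyle{again}{}{}{\itshape}{}{\bfseries}{.}{.5em}{#3, repeated}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{again}
\newtheorem*{repeated}{Repeat}

\renewcommand{\L}{\mathcal{L}}
\renewcommand{\phi}{\varphi}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\EM}{EM}
\newcommand{\lex}{{\textup{lex}}}
\newcommand{\len}{{\textup{len}}}
\newcommand{\s}{{\textup{s}}}
\newcommand{\str}{{\textup{str}}}
\newcommand{\ar}{{\textup{ar}}}
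\newcommand{\pat}{{\textup{pat}}}
\newcommand{\res}{{\upharpoonright}}

\title{A short proof of the modelling theorems in positive logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kamsma's modelling theorems for str-trees, str$_0$-trees and arrays in thick positive theories. It uses compactness and two applications of the Erd\H{o}s--Rado theorem, one to the entries of the nodes of a tree and one to their levels. No earlier modelling theorem is assumed. By a separate argument we also show that thickness can be dropped from the theorems about trees.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
A modelling theorem replaces a family of parameters, indexed by a tree or an array for instance, by an indiscernible family that retains whatever held uniformly in the original one. For trees in full first-order logic such theorems originate in \cite{She90}, and they are proved in \cite{KKS14, TT12, Sco15}. The basic case is that of s-trees, whose levels are named. In \cite[Theorem 4.3]{KKS14} it is proved, following Ziegler, by an induction on the height in which the subtrees above the root are made mutually indiscernible. The proof in \cite{TT12} rests on a partition theorem for trees. For the general connection between infinitary partition theorems and indiscernibles see \cite{Bon18}.

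Kamsma \cite{Kam24} proved modelling theorems for str-trees, str$_0$-trees and arrays in thick positive theories. His proof starts from two results of Dobrowolski and Kamsma: s-modelling for trees of finite height, and type-definability of s-indiscernibility \cite[Proposition 5.8 and Corollary 5.7]{DK22}. He passes to str-trees by an induction that maintains homogeneous sets of levels of every size below a cardinal of the form $\beth_{(2^\theta)^+}$. Two further constructions then give str$_0$-trees and arrays.

\textbf{Main results.} We give a simpler proof of these three theorems \cite[Theorems 1.1--1.3]{Kam24}. In each of them $C$ is an arbitrary parameter set and the given tuples have a common length, which may be infinite.

\begin{theorem}[str-modelling]
\label{thm:str}
Suppose that $T$ is thick. For every tree $(a_\eta)_{\eta \in \omega^{<\omega}}$, some tree $(b_\eta)_{\eta \in \omega^{<\omega}}$ that is $\EM_\str$-based on it over $C$ is str-indiscernible over $C$.
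\end{theorem}

\begin{theorem}[str$_0$-modelling]
\label{thm:str0}
Suppose that $T$ is thick. For every tree $(a_\eta)_{\eta \in \omega^{<\omega}}$, some tree $(b_\eta)_{\eta \in \omega^{<\omega}}$ that is $\EM_{\str_0}$-based on it over $C$ is str$_0$-indiscernible over $C$.
\end{theorem}

\begin{theorem}[array modelling]
\label{thm:array}
Let $T$ be any positive theory. For every array $(a_{i,j})_{i,j<\omega}$, some array $(b_{i,j})_{i,j<\omega}$ that is $\EM_\ar$-based on it over $C$ is array-indiscernible over $C$.
\end{theorem}

Theorem \ref{thm:array} is stated for thick theories in \cite{Kam24}. That assumption was removed by Dobrowolski, Gallinaro and Mennuni \cite{DGM25}. Here the theorem is a by-product of the argument for trees, and we claim no advantage over their proof.

The simplification comes from two observations. The first is that s-modelling needs no induction on the height. Applying the Erd\H{o}s--Rado theorem to the entries of the nodes gives a tree in which types depend only on how these entries are ordered. If we now replace each node by the sequence of its initial segments, compared lexicographically, then the order of the entries is determined by the s-structure. The second observation is that positive types are maximal, so a type that has been imposed on all copies of a tuple survives every later use of compactness. We can therefore treat one tuple at a time, and one countably infinite homogeneous set always suffices. A single colouring of the levels then proves Theorems \ref{thm:str} and \ref{thm:str0} together. The auxiliary basing results \cite[Theorems 4.8 and 4.10]{Kam24} are not needed, and we do not reprove them.

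Thickness enters the proof in one place only. Whether it can be avoided is left open in \cite[after Definition 4.4]{Kam24}, where this is thought unlikely. The last section, on which nothing else depends, replaces that step by a longer argument and so gives the following.

\begin{theorem}
\label{thm:no-thickness}
Theorems \ref{thm:str} and \ref{thm:str0} hold for every positive theory.
\end{theorem}

\section{Preliminaries}
We refer to \cite{BY03a} and \cite[Section 2]{Kam24} for positive logic. Formulas are built from atomic ones with $\wedge$, $\vee$, $\top$, $\bot$ and $\exists$. We work in a positively closed monster model of a positive theory $T$, large enough that all sets and cardinals below are small. A \emph{type} over $C$ is a set $\tp(a/C)$ consisting of all formulas over $C$ that hold of some tuple $a$. We write $a \equiv_C b$ for $\tp(a/C) = \tp(b/C)$. Only two properties of the monster will be used.
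\begin{itemize}
\item \emph{Compactness.} A small, finitely satisfiable set of formulas has a realisation. We call such a set \emph{consistent}.
\item \emph{Maximality of types.} If $b$ realises $\tp(a/C)$ then $a \equiv_C b$. Indeed, if $\phi$ fails of $a$ then, by positive closedness, $a$ satisfies a formula that contradicts $\phi$.
\end{itemize}

\begin{definition}[\cite{BY03b}]
The theory $T$ is \emph{thick} if the condition ``$(x_n)_{n<\omega}$ is an indiscernible sequence'' is defined by a set of formulas.
\end{definition}

\begin{remark}
\label{rem:approx}
Write $a \approx_C b$ if there is $(e_n)_{n<\omega}$ such that $a, e_0, e_1, \ldots$ and $b, e_0, e_1, \ldots$ are both $C$-indiscernible sequences. This is a form of having Lascar distance at most two, and it implies $a \equiv_C b$.

If $T$ is thick then $\approx_C$ is defined by a set of formulas over $C$. To see this, note that a sequence is $C$-indiscernible exactly when it is indiscernible after an enumeration of $C$ is appended to each term, which can be tested on finite subtuples. The quantifier over $(e_n)_{n<\omega}$ preserves definability by a set of formulas, by compactness.
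\end{remark}

\begin{fact}[Erd\H{o}s--Rado, \cite{ER56}]
For every $n < \omega$ and every infinite cardinal $\mu$ there is an infinite cardinal $\lambda$ with $\lambda \to (\omega)^n_\mu$. That is, whenever the $n$-element subsets of $\lambda$ are coloured with at most $\mu$ colours, there is an infinite $H \subseteq \lambda$ whose $n$-element subsets all have the same colour.
\end{fact}

\noindent\textbf{Conventions.}
\begin{itemize}
\item We fix $C$. Formulas, types, indiscernibility and EM-basing are all over $C$.
\item A \emph{family} $a = (a_i)_{i \in I}$ consists of tuples of one fixed length, and $(x_i)_{i \in I}$ are matching variables. We fix an infinite cardinal $\mu$ that bounds the number of types of finite sequences of such tuples.
\item Tuples of indices $\bar\eta = (\eta_1, \ldots, \eta_n)$ are finite, and $a_{\bar\eta}$ means $(a_{\eta_1}, \ldots, a_{\eta_n})$. A formula $\phi(x_{\bar\eta})$ is always taken together with its tuple $\bar\eta$, even if some of the variables do not occur in it.
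\end{itemize}

\section{Generalised indiscernibles}
Let $\L$ be a language for indexing structures. Two tuples, possibly from different $\L$-structures, are \emph{$\L$-copies} of each other if they have the same quantifier-free $\L$-type. We then write $\bar\eta \sim_\L \bar\nu$.

\begin{definition}[{cf.\ \cite[Definitions 3.1 and 3.6]{Kam24}}]
\label{def:em}
Let $a$ be a family indexed by an $\L$-structure $I$. It is \emph{$\L$-indiscernible} if $\bar\eta \sim_\L \bar\nu$ implies $a_{\bar\eta} \equiv_C a_{\bar\nu}$.

Let $J$ be an $\L$-structure in which every tuple has a copy in $I$. A family indexed by $J$ is \emph{$\EM_\L$-based} on $a$ if it realises
\[
\{ \phi(x_{\bar\eta}) : \bar\eta \text{ is in } J \text{ and } \models \phi(a_{\bar\nu}) \text{ for all } \bar\nu \sim_\L \bar\eta \text{ in } I \}.
\]
For $J = I$ this set is denoted by $\EM_\L(a)$.
\end{definition}

\begin{remark}
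\label{rem:em}
The displayed set is consistent, since a finite part of it is satisfied in $a$ once its indices are replaced by a copy in $I$. We refer to choosing a realisation as \emph{stretching} $a$ to $J$. The following are immediate from the definition and will be used freely.
\begin{enumerate}[label=(\roman*)]
\item Being $\EM_\L$-based is transitive. For $J = I$, a family $b$ is $\EM_\L$-based on $a$ exactly when $\EM_\L(a) \subseteq \EM_\L(b)$.
\item If $f: J \to I$ is an $\L$-embedding then $(a_{f(j)})_{j \in J}$ is $\EM_\L$-based on $a$.
\item If $\L$-copies are always $\L'$-copies then $\EM_\L$-based implies $\EM_{\L'}$-based.
\end{enumerate}
\end{remark}

\begin{lemma}[One tuple at a time]
\label{lem:one}
Let $I$ be an $\L$-structure. Suppose that for every family $a$ indexed by $I$ and every $\bar\eta$ in $I$ there is a type $q$ such that
\begin{equation}
\label{eq:goal}
\EM_\L(a) \cup \bigcup \{ q(x_{\bar\nu}) : \bar\nu \sim_\L \bar\eta \text{ in } I \} \tag{$*$}
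\end{equation}
is consistent. Then every family indexed by $I$ has an $\L$-indiscernible family, indexed by $I$, that is $\EM_\L$-based on it.
\end{lemma}
\begin{proof}
Order the sets $\EM_\L(b)$ by inclusion. By compactness the union of a chain has a realisation, and this gives an upper bound. So by Zorn's lemma there is $b$, $\EM_\L$-based on the given family, with $\EM_\L(b)$ maximal. Given $\bar\eta$, apply the hypothesis to $b$ and let $b'$ realise the resulting set \eqref{eq:goal}. Then $\EM_\L(b) \cup q(x_{\bar\eta}) \subseteq \EM_\L(b')$, and hence $q(x_{\bar\eta}) \subseteq \EM_\L(b)$. By maximality of types, $\tp(b_{\bar\nu}/C) = q$ for all $\bar\nu \sim_\L \bar\eta$.
\end{proof}

\section{The tree modelling theorems}
\label{sec:trees}
\begin{definition}[{cf.\ \cite[Definition 2.1]{KKS14}}]
For a linear order $Q$ and an ordinal $\beta$, the tree $Q^{<\beta}$ consists of the sequences in $Q$ of length less than $\beta$. The \emph{level} $\ell(\eta)$ of a node $\eta$ is its length, and its \emph{entries} are its values $\eta(k)$. We write $\unlhd$ for ``is an initial segment of'' and $\eta \wedge \nu$ for the longest common initial segment. In the lexicographic order $<_\lex$ a node precedes its proper extensions. Finally, $\eta <_\len \nu$ means $\ell(\eta) < \ell(\nu)$, and $P_\gamma$ is the set of nodes on level $\gamma$. The three tree languages are
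\[
\L_{\str_0} = \{\unlhd, \wedge, <_\lex\}, \quad
\L_\str = \L_{\str_0} \cup \{<_\len\}, \quad
\L_\s = \L_{\str_0} \cup \{P_\gamma : \gamma < \beta\}.
\]
We refer to a language by its subscript, as in $\sim_\s$, $\EM_\str$ and ``s-indiscernible''.
\end{definition}

Every s-copy is an str-copy, and every str-copy is an str$_0$-copy. Moreover, every tuple in $Q^{<\beta}$ has an str-copy in $\omega^{<\omega}$: close it under meets, delete each coordinate that is not the level of one of its nodes, and renumber the finitely many remaining coordinates and entries in increasing order.

\begin{lemma}
\label{lem:s-types}
We have $\bar\eta \sim_\s \bar\nu$ if and only if, for all $i$ and $j$ (possibly equal),
\[
\ell(\eta_i \wedge \eta_j) = \ell(\nu_i \wedge \nu_j) \qquad \text{and} \qquad \eta_i <_\lex \eta_j \iff \nu_i <_\lex \nu_j.
\]
In that case $\eta_i \res k \mapsto \nu_i \res k$ is an $\L_\s$-isomorphism between the sets of all initial segments of the nodes in $\bar\eta$ and in $\bar\nu$.
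\end{lemma}
\begin{proof}
The conditions are clearly necessary. Put $d = \ell(\eta_i \wedge \eta_j)$. The meet of $\eta_i \res k$ and $\eta_j \res m$ has level $\min(k,m,d)$. If $\min(k,m) \leq d$ then these two nodes compare lexicographically as $k$ and $m$ do, and otherwise as $\eta_i$ and $\eta_j$ do. So the conditions make the given map a well-defined isomorphism, and in particular they imply $\bar\eta \sim_\s \bar\nu$.
\end{proof}

We begin with a weak kind of indiscernibility, to which the Erd\H{o}s--Rado theorem applies directly.

\begin{definition}
The language $\L_\pat$ on $Q^{<\omega}$ consists of the predicates $P_k$ and, for all $k, m < \omega$, the binary relation ``$\eta(k)$ and $\nu(m)$ are defined and $\eta(k) < \nu(m)$''. The \emph{pattern} of a tuple is its quantifier-free $\L_\pat$-type.
\end{definition}

Thus two tuples have the same pattern exactly when an increasing bijection between their sets of entries turns one into the other. Such tuples are s-copies of each other.

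\begin{proposition}
\label{prop:pattern}
Let $T$ be any positive theory. For every family indexed by $\omega^{<\omega}$ there is a pat-indiscernible family, indexed by $\Q^{<\omega}$, that is $\EM_\pat$-based on it.
\end{proposition}
\begin{proof}
After stretching to $\Q^{<\omega}$, it is enough to check the hypothesis of Lemma \ref{lem:one} for this structure. Let $a$ and $\bar\eta$ be given, and let $n$ be the number of distinct entries in $\bar\eta$. Take $\lambda \to (\omega)^n_\mu$ and stretch $a$, in $\L_\pat$, to a family $a'$ indexed by $\lambda^{<\omega}$. Each $n$-element set $E \subseteq \lambda$ is the set of entries of a unique tuple $\bar\eta_E \sim_\pat \bar\eta$. Colour $E$ by $\tp(a'_{\bar\eta_E}/C)$, and let $H$ be an infinite homogeneous set, of colour $q$. Every tuple in $\Q^{<\omega}$ has a pat-copy in $H^{<\omega}$, so \eqref{eq:goal} is finitely satisfiable in $(a'_\nu)_{\nu \in H^{<\omega}}$.
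\end{proof}

The pairs $(\langle 0,5 \rangle, \langle 1,3 \rangle)$ and $(\langle 0,3 \rangle, \langle 1,5 \rangle)$ are s-copies with different patterns. The next proof embeds the tree in such a way that this cannot happen. Transferring indiscernibility along maps of this kind is the method of semi-retractions from \cite{Sco21}.

\begin{theorem}[s-modelling]
\label{thm:s}
Let $T$ be any positive theory. For every family $a$ indexed by $\omega^{<\omega}$ there is a family $b$, indexed by $\omega^{<\omega}$ and $\EM_\s$-based on $a$, such that $\bar\eta \sim_\s \bar\nu$ implies $b_{\bar\eta} \approx_C b_{\bar\nu}$.
\end{theorem}
\begin{proof}
Fix an order embedding $h: (\omega^{<\omega}, <_\lex) \to \Q$. For a node $\eta$ on level $n$ put
\[
\eta^* = \langle h(\eta \res 1), h(\eta \res 2), \ldots, h(\eta \res n) \rangle \in \Q^{<\omega}.
\]
The map $\eta \mapsto \eta^*$ preserves levels and initial segments. If $\eta$ and $\nu$ first differ at $k$ then so do $\eta^*$ and $\nu^*$, and in the same direction. So the map is an $\L_\s$-embedding. Comparing entries of starred nodes amounts to comparing initial segments of the original nodes lexicographically. Hence Lemma \ref{lem:s-types} gives
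\[
\bar\eta \sim_\s \bar\nu \implies \bar\eta^* \sim_\pat \bar\nu^*.
\]
Let $c$ be obtained from $a$ by Proposition \ref{prop:pattern} and put $b_\eta = c_{\eta^*}$. By Remark \ref{rem:em}, $b$ is $\EM_\s$-based on $a$.

Suppose that $\bar\eta \sim_\s \bar\nu$. Choose an integer $N > 0$ such that all entries in $\bar\eta^*$ and $\bar\nu^*$ lie in $(-N, N)$, and obtain $\bar\xi_m$ from $\bar\eta^*$ by adding $2N(m+1)$ to every entry. In each of the sequences $\bar\eta^*, \bar\xi_0, \bar\xi_1, \ldots$ and $\bar\nu^*, \bar\xi_0, \bar\xi_1, \ldots$ all terms have the same pattern, and the entries of a term lie below those of all later terms. The pattern of a finite subsequence therefore depends only on its length. So the corresponding sequences in $c$ are indiscernible, and they witness $b_{\bar\eta} \approx_C b_{\bar\nu}$.
\end{proof}

The following is our only use of thickness. The idea of expressing s-indiscernibility through Lascar distance is from \cite[Corollary 5.7]{DK22}.

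\begin{corollary}
\label{cor:tall}
Suppose that $T$ is thick, and let $\lambda$ be an infinite cardinal. For every family $a$ indexed by $\omega^{<\omega}$ there is an s-indiscernible family $c$, indexed by $\omega^{<\lambda}$, that is $\EM_\str$-based on $a$.
\end{corollary}
\begin{proof}
Take $b$ from Theorem \ref{thm:s} and stretch it, in $\L_\str$, to a family $c$ indexed by $\omega^{<\lambda}$. Let $\bar\eta \sim_\s \bar\nu$ in $\omega^{<\lambda}$. The conditions in Lemma \ref{lem:s-types} are quantifier-free $\L_\str$-conditions on the concatenation $\bar\eta\bar\nu$. So every str-copy $\bar\eta'\bar\nu'$ of $\bar\eta\bar\nu$ in $\omega^{<\omega}$ satisfies $\bar\eta' \sim_\s \bar\nu'$, and hence $b_{\bar\eta'} \approx_C b_{\bar\nu'}$. By Remark \ref{rem:approx} this is expressed by a set of formulas. Therefore $c_{\bar\eta} \approx_C c_{\bar\nu}$, and so $c_{\bar\eta} \equiv_C c_{\bar\nu}$.
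\end{proof}

It remains to colour the levels, as is done for str-trees in \cite[Section 4]{KKS14} and \cite{Kam24}. For str$_0$-trees we let the levels increase along the lexicographic order. This device comes from \cite{DS04, Sco15} and is also used in \cite{Kam24}.

\begin{repeated}[Theorems \ref{thm:str} and \ref{thm:str0}]
Suppose that $T$ is thick, and let $\L$ be $\L_\str$ or $\L_{\str_0}$. For every family indexed by $\omega^{<\omega}$ there is an $\L$-indiscernible family, indexed by $\omega^{<\omega}$, that is $\EM_\L$-based on it.
\end{repeated}
\begin{proof}
Let $<_*$ be $<_\len$ if $\L = \L_\str$, and $<_\lex$ if $\L = \L_{\str_0}$. In both cases $\L = \L_{\str_0} \cup \{<_*\}$, and $\eta \lhd \nu$ implies $\eta <_* \nu$.

We check the hypothesis of Lemma \ref{lem:one} for given $a$ and $\bar\eta$. Every copy of $\bar\eta$ extends to a copy of its closure under meets, so we may assume that $\bar\eta$ is closed under meets. Let $i \mapsto k_i$ be the map onto some $n < \omega$ such that $k_i < k_j$ iff $\eta_i <_* \eta_j$. Take $\lambda \to (\omega)^n_\mu$, and let $c$ be given by Corollary \ref{cor:tall}.

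Say that a tuple $\bar\xi$ in $\omega^{<\lambda}$ \emph{lies on} a set $E = \{e_0 < \ldots < e_{n-1}\} \subseteq \lambda$ if $\bar\xi \sim_{\str_0} \bar\eta$ and $\ell(\xi_i) = e_{k_i}$ for all $i$. Two tuples that lie on $E$ are s-copies of each other, because they are closed under meets. We can thus colour $E$ by $\tp(c_{\bar\xi}/C)$, where $\bar\xi$ is any tuple that lies on $E$ (use an arbitrary type if there is none). Let $H \subseteq \lambda$ be an infinite homogeneous set, of colour $q$.

Consider a finite part of \eqref{eq:goal}. Its indices lie in a finite set $B \subseteq \omega^{<\omega}$ that is closed under initial segments. Choose $r: B \to H$ such that $r(\nu) < r(\nu')$ iff $\nu <_* \nu'$. Define $f: B \to \omega^{<\lambda}$ by
\[
f(\emptyset) = \langle 0, 0, \ldots \rangle, \qquad f(\nu^\frown \langle i \rangle) = f(\nu)^\frown \langle i, 0, 0, \ldots \rangle,
\]
where the number of zeros is chosen so that $\ell(f(\nu)) = r(\nu)$ for all $\nu \in B$. Inserting zeros in this way preserves $\unlhd$, $\wedge$ and $<_\lex$, so by the choice of $r$ the map $f$ is an $\L$-embedding. As $c$ is $\EM_\L$-based on $a$, the family $(c_{f(\nu)})_{\nu \in B}$ satisfies the formulas of $\EM_\L(a)$ with indices in $B$. If $\bar\nu \sim_\L \bar\eta$ is in $B$ then $r(\nu_i) < r(\nu_j)$ iff $k_i < k_j$. So $f(\bar\nu)$ lies on a subset of $H$, and $c_{f(\bar\nu)}$ realises $q$. Hence \eqref{eq:goal} is consistent.
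\end{proof}

\section{The array modelling theorem}
\begin{definition}[{\cite[Definition 5.4]{KKS14}}]
The language $\L_\ar = \{<_1, <_2\}$ is interpreted on $\omega \times \omega$ by letting $(i,j) <_1 (i',j')$ mean $i < i'$, and $(i,j) <_2 (i',j')$ mean that $i = i'$ and $j < j'$. \emph{Array-indiscernible} means $\L_\ar$-indiscernible.
\end{definition}

\begin{repeated}[Theorem \ref{thm:array}]
Let $T$ be any positive theory. For every array $(a_{i,j})_{i,j<\omega}$, some array $(b_{i,j})_{i,j<\omega}$ that is $\EM_\ar$-based on it over $C$ is array-indiscernible over $C$.
\end{repeated}
\begin{proof}
View $\omega \times \omega$ as level $2$ of $\omega^{<\omega}$, extend $a$ arbitrarily to the other levels, and let $c$ be given by Proposition \ref{prop:pattern}. Put
\[
g(i,j) = \Big\langle i,\ i + \frac{j+1}{j+2} \Big\rangle, \qquad b_{i,j} = c_{g(i,j)}.
\]
The second entry of $g(i,j)$ lies strictly between $i$ and $i+1$ and increases with $j$. So the relations $<_1$ and $<_2$ on a tuple $\bar\eta$ determine the pattern of $g(\bar\eta)$, and $b$ is array-indiscernible. Conversely, any tuple in $\omega^{<\omega}$ with the pattern of $g(\bar\eta)$ lies on level $2$ and is an $\L_\ar$-copy of $\bar\eta$. A formula that holds of $a_{\bar\nu}$ for all $\bar\nu \sim_\ar \bar\eta$ therefore holds of $c_{g(\bar\eta)} = b_{\bar\eta}$.
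\end{proof}

\section{An extension: removing thickness}
The proofs of Theorems \ref{thm:str}--\ref{thm:array} are now complete. To obtain Theorem \ref{thm:no-thickness} we prove s-modelling directly for tall trees. We imitate the usual inductive proof of Ramsey's theorem, using compactness to pass limit stages.

In this section $T$ is any positive theory and ``copy'' means ``s-copy''. Fix an infinite cardinal $\lambda$, and put $\kappa = (\lambda + \mu)^+$ and $I = \kappa^{<\lambda}$.

\begin{definition}
A \emph{fan} at $\tau \in I$ is a set of the form
\[
F = \{\xi \in I : \tau \lhd \xi \text{ and } \xi(\ell(\tau)) \geq i_0\}, \qquad \text{where } i_0 < \kappa.
\]
\end{definition}

\begin{lemma}[Pigeonhole principle]
\label{lem:pigeonhole}
Let $F$ be a fan at $\tau$ and let $\ell(\tau) < \gamma < \lambda$. Colour the nodes of $F$ on level $\gamma$ with at most $\mu$ colours. Then there is a colour $q$ such that every finite subset of $F$ has a \emph{$q$-copy}: a copy in $F$ whose nodes on level $\gamma$ all have colour $q$.
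\end{lemma}
\begin{proof}
For a node $\sigma$, a colour $q$ and a finite $B \subseteq F$, let $X(\sigma, q, B)$ be the set of $i < \kappa$ such that $B$ has a $q$-copy consisting of extensions of $\sigma^\frown \langle i \rangle$. By Lemma \ref{lem:s-types} there are at most $\lambda$ finite sets up to $\sim_\s$. So for fixed $\sigma$ there are fewer than $\kappa$ sets $X(\sigma, q, B)$. Since $\kappa$ is regular, we can recursively extend $\tau$ to a branch $\rho: \lambda \to \kappa$ such that, for $\ell(\tau) \leq \delta < \lambda$, the entry $\rho(\delta)$ is at least $i_0$ and lies in no bounded set of the form $X(\rho \res \delta, q, B)$. Let $q$ be the colour of $\rho \res \gamma$.

We show by induction on $|B|$ that every non-empty finite $B \subseteq F$ has a $q$-copy whose meet is an initial segment of $\rho$. Let $\delta$ be the level of the meet $\bigwedge B$. Divide $B \setminus \{\bigwedge B\}$ into non-empty sets $B_1, \ldots, B_k$ (with $k \geq 0$) according to the entry at $\delta$, in increasing order. Each $B_m$ is smaller than $B$ and has its meet above level $\delta$. By induction $\rho(\delta) \in X(\rho \res \delta, q, B_m)$, so this set is unbounded. We can therefore choose $i_1 < \ldots < i_k$ and a $q$-copy of each $B_m$ above $(\rho \res \delta)^\frown \langle i_m \rangle$. Take their union, and add $\rho \res \delta$ if $\bigwedge B \in B$. By Lemma \ref{lem:s-types} the result is a $q$-copy of $B$, and its meet is $\rho \res \delta$.
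\end{proof}

\begin{proposition}
\label{prop:tall}
For every family indexed by $I$ there is an s-indiscernible family, indexed by $I$, that is $\EM_\s$-based on it.
\end{proposition}
\begin{proof}
We check the hypothesis of Lemma \ref{lem:one} for given $a$ and $\bar\eta$. By adding the root and rearranging, we may assume that $\bar\eta$ is $\emptyset = \eta_0 <_\lex \ldots <_\lex \eta_n$. Put $\delta_j = \ell(\eta_j \wedge \eta_{j+1})$ and $E = \{\delta_j : j < n\}$. The extensions of a node form a $<_\lex$-convex set, so
\begin{equation}
\label{eq:min}
\nu <_\lex \xi <_\lex \zeta \implies \ell(\nu \wedge \zeta) = \min(\ell(\nu \wedge \xi), \ell(\xi \wedge \zeta)). \tag{$\dagger$}
\end{equation}
Write $\nu \prec \xi$ if $\nu <_\lex \xi$ and $\ell(\nu \wedge \xi) \in E$. This relation is transitive by \eqref{eq:min}. It is well-founded, because deleting the coordinates outside $E$ is a strictly increasing map from $(I, \prec)$ to the well-order $(\kappa^{\leq |E|}, <_\lex)$. Put $D(\nu) = \{\xi \in I : \nu \not\prec \xi\}$.

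Call a set $\Sigma$ of formulas \emph{$D$-invariant} if it is closed under $\phi(x_{\bar\xi}) \mapsto \phi(x_{f(\bar\xi)})$ whenever $f$ is a partial map from $I$ to $I$ that sends tuples to copies, is defined on $D$ and on $\bar\xi$, and fixes $D$ pointwise. For a copy $\bar\nu = (\nu_0, \ldots, \nu_j)$ of $(\eta_0, \ldots, \eta_j)$ and a type $q$ put
\[
\Gamma(\bar\nu, q) = \bigcup \{ q(x_{\bar\xi}) : \bar\xi \sim_\s \bar\eta \text{ and } \bar\xi \text{ begins with } \bar\nu \}.
\]
This set is $D$-invariant for every $D$ that contains $\bar\nu$.

\smallskip
\noindent\emph{Claim. If $\Sigma$ is consistent and $D(\nu_j)$-invariant then $\Sigma \cup \Gamma(\bar\nu, q)$ is consistent for some type $q$.}
\smallskip

The case $j = 0$ and $\Sigma = \EM_\s(a)$ is what we need. We prove the claim by downward induction on $j$. For $j = n$, let $q$ be the type of $x_{\bar\nu}$ in any realisation of $\Sigma$.

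Let $j < n$. The set $F = \{\xi : \nu_j <_\lex \xi \text{ and } \ell(\nu_j \wedge \xi) = \delta_j\}$ is a fan at $\nu_j \res \delta_j$, and it is disjoint from $D(\nu_j)$. Let $P$ be the set of its nodes on level $\ell(\eta_{j+1})$. By \eqref{eq:min} and Lemma \ref{lem:s-types}, $\bar\nu\xi$ is a copy of $(\eta_0, \ldots, \eta_{j+1})$ exactly when $\xi \in P$.

Fix a well-order $<$ of $P$ that extends $\prec$. We recursively choose types $q_\xi$ for $\xi \in P$, keeping the union of $\Sigma$ and the sets $\Gamma(\bar\nu\xi, q_\xi)$ consistent. At stage $\xi$ the set
\[
\Sigma \cup \bigcup_{\zeta < \xi} \Gamma(\bar\nu\zeta, q_\zeta)
\]
is consistent by compactness. It is $D(\xi)$-invariant, because $D(\xi)$ contains $D(\nu_j)$, the tuple $\bar\nu$ and every $\zeta < \xi$. So the induction hypothesis for $\bar\nu\xi$ provides $q_\xi$. At the end, let $c$ realise the whole union.

Apply Lemma \ref{lem:pigeonhole} to the colouring $\xi \mapsto q_\xi$ to get a type $q$. Consider a finite part of $\Sigma \cup \Gamma(\bar\nu, q)$, with indices in a finite set $B$. Let $f$ send $B \cap F$ to a $q$-copy and be the identity on $I \setminus F$. A node outside $F$ has the same meet with, and the same lexicographic position relative to, all nodes of $F$. So $f$ sends tuples to copies, by Lemma \ref{lem:s-types}, and it fixes $D(\nu_j)$. By invariance, $(c_{f(\xi)})_{\xi \in B}$ satisfies the formulas of $\Sigma$ with indices in $B$. If $\bar\xi$ is a copy of $\bar\eta$ in $B$ that begins with $\bar\nu$, then $f(\bar\xi)$ is a copy that begins with $\bar\nu\zeta$ for some $\zeta \in P$ with $q_\zeta = q$. Hence $c_{f(\bar\xi)}$ realises $q$. This proves the claim.
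\end{proof}

\begin{repeated}[Theorem \ref{thm:no-thickness}]
Theorems \ref{thm:str} and \ref{thm:str0} hold for every positive theory.
\end{repeated}
\begin{proof}
Given a family indexed by $\omega^{<\omega}$, stretch it in $\L_\str$ to $\kappa^{<\lambda}$, apply Proposition \ref{prop:tall}, and restrict the result to $\omega^{<\lambda}$. This proves Corollary \ref{cor:tall} without thickness, and Section \ref{sec:trees} uses thickness nowhere else.
\end{proof}

\end{document}
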